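\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Rep}{\textup{Rep}_R}
\newcommand{\Irr}{\textup{Irr}_R}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Mp}{\textup{Mp}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\md}{\textup{mod}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fI}{\mathfrak{I}}

\title{A short proof of the $\ell$-modular local theta correspondence}
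\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the local theta correspondence for symplectic-orthogonal and unitary dual pairs over a $p$-adic field, with coefficients in any algebraically closed field in which the residual cardinality has large enough order. The proof uses neither the complex correspondence, nor the structure theory of degenerate principal series, nor lifting to characteristic zero. It also shows that big theta lifts have finite length in every characteristic $\ell \neq 2,p$.
\end{abstract}

\section*{Introduction}

The local theta correspondence matches irreducible representations of the two members of a dual pair. For complex representations of $p$-adic groups it was conjectured by Howe \cite{howe}. It was proved by Waldspurger \cite{wald} for $p$ odd, and by Gan and Takeda \cite{gt} for all $p$ and all non-quaternionic pairs of type I. Trias \cite{trias} showed that, for these pairs, it remains true with coefficients of characteristic $\ell$ for all but finitely many $\ell$, and that it can fail for the others. The purpose of this paper is to give a simpler proof of his theorem.

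\paragraph{The Weil representation.} Let $F$ be a $p$-adic field and let $E$ be $F$ or a quadratic extension of $F$, with residual cardinality $q_E$. Let $(U(V_1),U(V_2))$ be a symplectic-orthogonal or unitary dual pair, where $V_i$ has dimension $n_i$ over $E$. Write $H_i$ for $U(V_i)$, or for its metaplectic cover when the other space is odd orthogonal. Let $R$ be an algebraically closed field of characteristic $\ell \neq p$. A non-trivial smooth character $\psi : F \to R^\times$ gives rise to the Weil representation $\omega \in \Rep(H_1 \times H_2)$.

\paragraph{The bijective theta map.} For $\pi$ an irreducible representation of one of the two groups, the largest $\pi$-isotypic quotient of $\omega$ is $\pi \otimes \Theta(\pi)$, where $\Theta(\pi)$ is a representation of the other group. As in \cite{trias}, we say that the theta correspondence holds over $R$ if the following statements are true in both directions:
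\begin{itemize}[align=left]
\item[(Fin)] $\Theta(\pi)$ has finite length;
\item[(Irr)] its cosocle $\theta(\pi)$ is irreducible or zero;
\item[(Uni)] if $\theta(\pi)$ and $\theta(\pi')$ have a common irreducible factor, then $\pi \simeq \pi'$.
\end{itemize}

\paragraph{Banal theta correspondence.} Our main result is the following.

\begin{theorem} \label{main_thm}
Assume $q_E^j \neq 1$ in $R$ for all $1 \leq j \leq 2\max(n_1,n_2)$. Then the theta correspondence holds over $R$. In particular it holds for $\ell=0$ and for all but finitely many primes $\ell$.
\end{theorem}

The last sentence is \cite[Th 1]{trias}. The proof given there transposes the argument of \cite{gt} to $R$. It first extends to $R$ the embedding theorem of Rallis, the whole of Kudla's filtration and the theory of lifts of cuspidal representations, and it relies on Casselman duality and on the modular representation theory of general linear groups. It also needs the lift of the trivial representation to a doubled group to be irreducible. This is deduced, for all $\ell$ outside an unspecified finite set, from the analysis of complex degenerate principal series in \cite{kr92,ks,yamana}. Droschl \cite{droschl_lift} has since obtained this irreducibility, and so the correspondence, under an explicit bound on $\ell$. He derives it from a lifting theorem for banal representations, whose proof involves intertwining operators, Arthur's classification and Hecke algebras of Bernstein blocks.

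We keep from \cite{gt} the division of representations into those outside and those on the boundary, but we need none of these theories, except for the corank one case of Kudla's filtration, which we prove. What we quote is recalled in Sections \ref{general_sec} and \ref{prelim_sec}. It consists of foundational results on smooth representations, the formulas for the mixed model, and some facts on conjugacy classes in classical groups. Three arguments account for the simplification.

\paragraph{Proving (Fin).} Finite length does not require $\ell$ to be large.

\begin{theorem} \label{fin_thm}
If $\ell \neq 2,p$, then \textup{(Fin)} holds in both directions.
\end{theorem}

We show directly that the vectors of $\omega$ fixed by a compact open subgroup of one group form a finitely generated module over the other. Take the translate of a fixed vector by a large element of the Heisenberg group. Either averaging over the compact subgroup kills it, or the other group moves it closer to the origin. For $p$ odd this finite generation goes back to the lattice model computations of Howe and Waldspurger \cite{wald}. It is used in \cite[App B]{trias}, together with the finiteness of Hecke algebras, to prove (Fin) when $p$ is odd and the groups are linear.

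\paragraph{About (Irr)+(Uni).} Outside the boundary, we use Howe's doubling argument \cite{howe,gt}. We prove the irreducibility it requires by an induction on Fourier--Jacobi modules, which leaves only the trivial representation to be ruled out (Theorem \ref{irred_thm}). The ideas behind this are the rank of Howe and Li \cite{li}, and Weissman's use of the Fourier--Jacobi functor to prove irreducibility of degenerate principal series \cite{weissman}.

On the boundary, we follow M\'inguez \cite{minguez} and \cite{gt} in removing the largest possible power of a character. The usual next step is to show that the result is irreducible and determines the original representation, as in \cite{gt,trias,droschl_note}. We only show that it is semisimple. Its length then satisfies an inequality in each direction, and the two inequalities force the correspondence to be bijective. One Jacquet functor of corank one is enough for this. A corank one filtration is also the main tool of \cite{geng_xue}, for finiteness questions over archimedean fields.

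\paragraph{Organisation of the paper.} The first two sections contain the preliminaries, including a short proof of the existence of the MVW-involution over $R$. The third section proves Theorem \ref{fin_thm}. The fourth computes one Jacquet module of $\omega$ and studies the lift of the trivial representation. The last section proves Theorem \ref{main_thm}.

\section{General preliminaries} \label{general_sec}

\subsection{Notations}

The field $F$ is a finite extension of $\mathbb{Q}_p$ with uniformiser $\varpi$. We write $a \mapsto \bar{a}$ for the generator of $\textup{Gal}(E/F)$.

\paragraph{The coefficient field $R$.} We assume throughout that $\ell \neq 2,p$. The hypothesis of Theorem \ref{main_thm} excludes $\ell=2$, unless both spaces are zero. Let $\mathcal{A} \subset \mathbb{C}$ be the integral closure of $\mathbb{Z}[1/p]$ and fix a ring morphism $\mathcal{A} \to R$. It is bijective on $p$-power roots of unity, so $\psi$ comes from a unique $\mathcal{A}$-valued character. It also provides a square root of $q_E$. We set $\nu = |\cdot|_E^{1/2}$ and view it as a character of $\GL_k(E)$ through the determinant. Thus $\nu^{2j}=1$ if and only if $q_E^j=1$ in $R$.

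\paragraph{Smooth representations.} Representations are smooth with coefficients in $R$, and those of metaplectic groups are genuine. For $K$ a pro-$p$ group, $e_K$ is the projection onto $K$-fixed vectors.

\subsection{Coinvariants and Jacquet functors} \label{coinvariants_sec}

For $\xi$ a character of $G$, let $\Pi_{G,\xi}$ be the largest quotient of $\Pi$ on which $G$ acts by $\xi$, and set $\Pi_G=\Pi_{G,1}$. This functor is right exact, and it is exact if $G$ is unipotent. When a unipotent group acts pointwise on a space of compactly supported functions, its coinvariants are computed pointwise. For instance, if $(uf)(x)=\xi_x(u)f(x)$, the $\xi$-coinvariants are given by restriction to $\{x \mid \xi_x=\xi\}$. If $Z \simeq F$ acts non-trivially on $\Pi$, then $\Pi_{Z,\xi} \neq 0$ for some $\xi \neq 1$. For $G$ unimodular and $S$ a closed subgroup with modulus character $\md_S$, Frobenius reciprocity for compact induction reads:
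\begin{equation} \label{frobenius_eq}
(\textup{ind}_S^G(\tau) \otimes \Pi)_G \simeq (\tau \otimes \Pi \otimes \md_S^{-1})_S.
\end{equation}

Parabolic induction and Jacquet functors are normalised. Both preserve admissibility, Jacquet functors preserve finite generation, and their composition is described by the geometric lemma \cite{bz77}, \cite[II.2--II.3]{vig}. The proofs of these facts use only the Bruhat, Iwasawa and Iwahori decompositions, so they apply to metaplectic groups too. We quote the next result only for linear groups, and will deduce the metaplectic case in Lemma \ref{howe_finiteness_lem}.

\begin{theo}[{\cite[II.2.8 \& II.5.10]{vig}}] \label{vigneras_thm}
Let $G$ be a connected reductive group over $F$. Irreducible representations of $G$ are admissible, and finitely generated admissible representations have finite length.
\end{theo}

The theorem extends to orthogonal groups by restriction to a subgroup of index $2$.

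\section{Preliminaries for the theta correspondence} \label{prelim_sec}

\subsection{$\epsilon$-hermitian spaces and dual pairs}

Let $V_i$ be an $\epsilon_i$-hermitian space over $E$ of dimension $n_i$ and Witt index $m_i$, where $\epsilon_1=-\epsilon_2=\pm1$. The space $W=V_1 \otimes_E V_2$ is symplectic over $F$ for the trace of the product of the two forms. Set $\eta_i=\epsilon_i$ if $E=F$ and $\eta_i=0$ otherwise, and:
$$s=n_2-n_1+\eta_1.$$
Exchanging $V_1$ and $V_2$ changes $s$ into $-s$. Up to this symmetry, whatever we state for one space in Sections \ref{prelim_sec}, \ref{finite_sec} and \ref{kudla_sec} also holds for the other.

\paragraph{Parabolics.} Let $X \subset V_1$ be totally isotropic of dimension $k$ and write $V_1=X \oplus V_1' \oplus X^*$. The stabiliser of $X$ in $H_1$ is $P(X)=G_X H_1' N(X)$. Here $G_X$ and $H_1'$ are the inverse images of $\GL(X)$ and $U(V_1')$, and $N(X)$ is the unipotent radical. The modulus of $P(X)$ is $\nu^{2(n_1-k-\eta_1)}$ on $G_X$. Let $Z(X) \subset N(X)$ be the subgroup acting trivially on $X^\perp$. Then $N(X)/Z(X) \simeq (V_1')^k$.

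We fix Witt decompositions of $V_1$ and $V_2$. When $X$ is the first isotropic line in that of $V_i$, we write $T_i$ for $G_X$. We then denote by $\fr$ the Jacquet functor along $N(X)$, and by $\xi \rtimes \Pi$ the representation induced from $\xi \otimes \Pi \in \Rep(T_i \times H_i')$. We set $\fr=0$ if $V_i$ is anisotropic.

\subsection{The Weil representation} \label{weil_sec}

A Schr\"odinger model carries Heisenberg operators $\rho(w)$, for $w \in W$. A choice of splitting characters \cite{kudla_split} gives a representation $\omega$ of $H_1 \times H_2$ on the same space, and:
$$\rho(w)\rho(w')=\psi(\tfrac{1}{2}\langle w,w' \rangle)\rho(w+w'), \qquad \omega(h)\rho(w)\omega(h)^{-1}=\rho(hw).$$
Over $\mathbb{C}$, these operators and the changes of model are composed of linear substitutions, multiplications by $\psi$ of a polynomial and partial Fourier transforms. The constants involved are roots of unity and powers of $\sqrt{p}$. So they preserve $\mathcal{A}$-valued functions, and every formula relating them gives a formula over $R$ by scalar extension. This defines $\omega$ over $R$. The complex conjugate formulas define $\overline{\omega}$.

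The operators $\rho(w)$ include all translations and all multiplications by characters. Hence they act irreducibly over $R$, with scalar commutant, and $\omega(h)$ is determined up to a scalar by the relation above. Our $\omega$ is therefore the representation of \cite{trias} up to a twist by characters, which has no effect on the theorems.

\paragraph{The mixed model.} Choose a basis of $X$. Then $\omega$ is realised on $C_c^\infty(V_2^k,\omega')$, where $\omega'$ is the Weil representation of $(V_1',V_2)$, with Heisenberg operators $\rho'$. The action is as follows (see \cite[Chap 2]{mvw}, \cite{kudla_notes} or \cite[Sec 7]{gi}):
\begin{equation} \label{mixed_eq}
\begin{aligned}
((h_1',h_2)f)(x) &= \omega'(h_1',h_2)f(h_2^{-1}x) && \text{for } (h_1',h_2) \in H_1' \times H_2, \\
(af)(x) &= \chi_1(a)\nu(a)^{n_2}f(x\bar{a}) && \text{for } a \in G_X, \\
(zf)(x) &= \psi_{\Gr(x)}(z)f(x) && \text{for } z \in Z(X), \\
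(n_uf)(x) &= \rho'(\textstyle\sum_i u_i \otimes x_i)f(x) && \text{for } u \in (V_1')^k.
\end{aligned}
\end{equation}
Here $n_u \in N(X)$ is a suitable lift of $u$ and $\Gr(x)$ is the Gram matrix of $x$. The map $\beta \mapsto \psi_\beta$ identifies $\epsilon_2$-hermitian matrices with the characters of $Z(X)$. The quotient $f \mapsto f(0)$ is the space of coinvariants of $\rho(X \otimes V_2)$.

The character $\chi_1$ is the splitting character composed with the determinant, times the usual genuine character if $H_1$ is metaplectic. It has finite order and stays the same along Witt towers. The Weyl element exchanging $X$ and $X^*$ takes $\chi_1\nu^j$ to $\chi_1\nu^{-j}$. If $H_1$ is linear, $\chi_1$ is trivial on the elements $a\bar{a}$. We write $\chi_2$ for the analogous character for $H_2$. When $V_1$ is split we can take $\chi_2=1$, and then $U(V_2)$ acts by translations in the model attached to a Lagrangian of $V_1$.

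\paragraph{Theta lifts.} For $\Pi \in \Rep(H_2)$, we set:
$$\cF(\Pi)=\cF_{V_1,V_2}(\Pi)=(\omega \otimes \Pi)_{H_2} \in \Rep(H_1),$$
and we use the same letter in the other direction. These functors are right exact. For $\pi$ irreducible and admissible, $\Theta(\pi) \simeq \cF(\pi^\vee)$.

\subsection{The MVW-involution}

Choose a conjugate-linear involution $\delta_i$ of $V_i$ such that $\langle \delta_iv,\delta_iv' \rangle=\langle v',v \rangle$ and which preserves each summand of the Witt decomposition. By \cite[Chap 4, I.2]{mvw}, the elements $\delta_ig^{-1}\delta_i^{-1}$ and $g$ are conjugate in $U(V_i)$ for all $g \in U(V_i)$. Conjugation by $\delta_i$ lifts to an involution $\delta$ of $H_i$. The lift is unique, since symplectic groups are perfect, so it is compatible with restriction to $H_i'$. We write $\Pi^\delta=\Pi \circ \delta$.

Over $\mathbb{C}$ the next result is due to \cite{mvw} and, for covering groups, \cite{sun}. A modular version appears in \cite{trias}. We avoid the case-by-case study of metaplectic conjugacy classes made there by using the Weyl transform of a Weil operator, which is computed for example in \cite{thomas}.

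\begin{prop} \label{mvw_prop} \
\begin{enumerate}[label=\textup{\alph*)}]
\item For all $h \in H_i$, the elements $\delta(h)^{-1}$ and $h$ are conjugate in $H_i$.
\item If $W \neq 0$, then $\omega^\delta \simeq \overline{\omega}$. Moreover $\chi_i \circ \delta=\chi_i^{-1}$.
\item If $\pi \in \Irr(H_i)$ is admissible, then $\pi^\delta \simeq \pi^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $W \neq 0$, so that $\omega$ is faithful on each $H_i$.

\noindent a) and b) We first work over $\mathbb{C}$. Let $M$ be a unitary operator above some $g \in \Sp(W)$, \textit{i.e.} $M\rho(w)M^{-1}=\rho(gw)$ for all $w$. Consider the non-zero distribution $t_M(w)=\tr(M\rho(w))$ on $W$. From $M=\rho(gu)M\rho(-u)$ we get:
$$t_M(w)=\psi(\tfrac{1}{2}\langle w,u+gu \rangle-\tfrac{1}{2}\langle u,gu \rangle)\, t_M(w+gu-u) \quad \text{for all } u \in W.$$
Taking $u \in \ker(g-1)$ shows that $t_M$ is supported on $\ker(g-1)^\perp=(g-1)W$. Letting $u$ vary, we see that $t_M$ is a Haar measure on this subspace times a locally constant function which vanishes nowhere. Let $e_\Lambda$ be the projection onto the vectors fixed by $\rho(\Lambda)$. It follows that $\tr(Me_\Lambda)$ is non-zero for all small lattices $\Lambda \subset W$, and that its phase $\gamma(M)$ is independent of $\Lambda$. The function $\gamma$ is invariant under conjugation, and $\gamma(zM)=z\gamma(M)$ for $|z|=1$.

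The map $\delta_W=\delta_1 \otimes \delta_2$ multiplies the symplectic form by $-1$. So there is an anti-unitary operator $J$ with $J\rho(w)J^{-1}=\rho(\delta_Ww)$. We can take for $J$ complex conjugation followed by a Weil operator, so that $J$ preserves $\mathcal{A}$-valued functions. We have $\gamma(JM^{-1}J^{-1})=\gamma(M)$, because:
$$\tr(JM^{-1}J^{-1}e_{\delta_W\Lambda})=\overline{\tr(M^{-1}e_\Lambda)}=\tr(Me_\Lambda).$$
Now let $h \in H_i$. There is $k \in H_i$ such that $J\omega(h)^{-1}J^{-1}$ and $\omega(khk^{-1})$ lie above the same element of $\Sp(W)$. They differ by a scalar and have the same $\gamma$, so they are equal. Hence conjugation by $J$ preserves $\omega(H_i)$, and it induces $\delta$ by uniqueness of the lift. This proves a). It also gives an isomorphism $\omega^\delta \simeq \overline{\omega}$ over $\mathcal{A}$, hence over $R$. Comparing the actions of $G_X$ on the quotients $f \mapsto f(0)$ yields $\chi_i \circ \delta=\chi_i^{-1}$.

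\noindent c) This is the Gelfand--Kazhdan argument, in the localised form of \cite{bernstein}. Let $\Gamma=H_i \rtimes \langle \delta \rangle$ act on $H_i$, with $H_i$ acting by conjugation and $\delta$ by $\sigma : h \mapsto \delta(h)^{-1}$. Let $\textup{sgn}$ be the non-trivial character of $\Gamma/H_i$. We claim that $C_c^\infty(H_i)_{\Gamma,\textup{sgn}}=0$.

By a), the $\Gamma$-orbits are the conjugacy classes. As $F$ has characteristic zero, centralisers are unimodular (see \cite{rao}) and each fibre of the characteristic polynomial is a finite union of locally closed classes. The stabiliser in $\Gamma$ of a point contains its centraliser with index $2$. So it is unimodular and $\textup{sgn}$ is non-trivial on it. By \eqref{frobenius_eq}, the $\textup{sgn}$-coinvariants vanish for each class, hence for each fibre by right exactness. A relation expressing this vanishing for the restriction of $f \in C_c^\infty(H_i)$ to a fibre extends to the inverse image of a neighbourhood of the corresponding polynomial. A partition of unity on the space of polynomials then proves the claim.

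So every conjugation invariant distribution is $\sigma$-invariant. Applied to the trace of $\pi$, this says that $\pi^\delta$ and $\pi^\vee$ have the same trace. They are irreducible and admissible, so they are isomorphic.
\end{proof}

\section{On finite length of theta lifts} \label{finite_sec}

\subsection{Finiteness properties of $\omega$}

\begin{prop} \label{finite_generation_prop}
Let $K$ be an open pro-$p$ subgroup of $H_1$. Then $\omega^K$ is a finitely generated representation of $H_2$.
\end{prop}

\begin{proof}
Fix a non-zero $\phi \in \omega$ and a lattice $\Lambda \subset W$ such that $\rho(\Lambda)$ fixes $\phi$. Let $\|\cdot\|$ be the norm on $W$ with unit ball $\Lambda$ and values in $|F|$. The vectors $\phi_w=\rho(w)\phi$ span $\omega$, and those with $\|w\|<r$ span a finite dimensional space $\omega_{<r}$. We may shrink $K$, so we assume that it fixes $\phi$ and embeds in $U(V_1)$. We are going to show that, for all $w$ of large enough norm:
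\begin{equation} \label{descent_eq}
e_K\phi_w \in R[H_2] \cdot e_K\omega_{<\|w\|}.
\end{equation}
By induction on $\|w\|$, some $e_K\omega_{<r}$ will then generate $\omega^K$. The unit sphere is compact. So it is enough to fix $u_0$ of norm $1$ and to prove \eqref{descent_eq} for $w=tu$, where $u$ is close to $u_0$ and $t \in F$ is large.

Suppose first that $\langle Au_0,u_0 \rangle \neq 0$ for some $A$ in the Lie algebra of $U(V_1)$. Rescale $A$ so that $\zeta=\psi(\frac{1}{2}\langle Au_0,u_0 \rangle) \neq 1$. For $t$ large, $k=\exp(t^{-2}A)$ lies in $K$ and $v=kw-w=t^{-1}Au+O(t^{-3})$ lies in $\Lambda$. Therefore:
$$\omega(k)\phi_w=\phi_{w+v}=\psi(\tfrac{1}{2}\langle v,w \rangle)\phi_w, \quad \text{where } \langle v,w \rangle=\langle Au,u \rangle+O(t^{-2}).$$
The scalar equals $\zeta$ when $u$ is close to $u_0$ and $t$ is large, so $e_K\phi_w=0$.

Suppose now that $\langle Au_0,u_0 \rangle=0$ for all $A$. Write $u_0=\sum e_i \otimes x_i$ with $(e_i)$ a basis of $V_1$. The matrix $(\langle Ae_i,e_j \rangle)$ runs over all $\epsilon_2$-hermitian matrices, and $\langle Au_0,u_0 \rangle$ is its trace pairing with $\Gr(x)$. So the $x_i$ span a totally isotropic subspace of $V_2$. Choose $h \in H_2$ acting on this subspace by $\varpi$. Then $\|hu\|<1$ for $u$ close to $u_0$. The vector $\omega(h)\phi$ is a linear combination of finitely many $\phi_{w'}$, so $\omega(h)\phi_w=\rho(hw)\omega(h)\phi$ is a linear combination of the $\phi_{hw+w'}$. For $t$ large we have $\|hw+w'\|<\|w\|$. As $h$ commutes with $e_K$, we obtain \eqref{descent_eq}.
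\end{proof}

\begin{cor} \label{preservation_cor}
The functors $\cF$ preserve finite generation and admissibility.
\end{cor}

\begin{proof}
If $\Pi \in \Rep(H_1)$ is generated by finitely many $K$-fixed vectors $v_i$, then $\cF(\Pi)$ is a quotient of $\bigoplus \omega^K \otimes v_i$, so it is finitely generated. Suppose $\Pi$ is admissible and let $K_2 \subset H_2$ be an open pro-$p$ subgroup. The $H_1$-module $\omega^{K_2}$ is generated by finitely many $f_i$, all fixed by some $K$. Then $\cF(\Pi)^{K_2}=(\omega^{K_2} \otimes \Pi)_{H_1}$ is spanned by the images of the finite dimensional spaces $f_i \otimes \Pi^K$.
\end{proof}

\subsection{Finite length}

\begin{lem} \label{howe_finiteness_lem}
The conclusions of Theorem \ref{vigneras_thm} hold for metaplectic groups.
\end{lem}

\begin{proof}
Let $H_2=\Mp(V_2)$. Take for $V_1$ an orthogonal space of dimension $2n_2+1$ containing a totally isotropic $X$ of dimension $n_2$. Let $\beta$ be the Gram matrix of a basis of $V_2$. Then $\Gr^{-1}(\beta)$ is a free $\Sp(V_2)$-orbit, so \eqref{mixed_eq} and \eqref{frobenius_eq} give an isomorphism of vector spaces:
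$$\cF(\Pi)_{Z(X),\psi_\beta} \simeq \omega' \otimes \Pi,$$
natural in $\Pi \in \Rep(H_2)$. Since these coinvariants are exact, a subrepresentation $\Pi' \subset \Pi$ is determined by the image of $\cF(\Pi')$ in $\cF(\Pi)$. If $\Pi$ is admissible and finitely generated, then so is $\cF(\Pi)$, which has finite length as $H_1=O(V_1)$. Hence $\Pi$ has finite length.

If $\pi \in \Irr(H_2)$, then $\cF(\pi)$ is non-zero and finitely generated. It has an irreducible quotient $\tau$, which is admissible. The resulting invariant form on $\omega \otimes \pi \otimes \tau^\vee$ embeds $\pi$ in the admissible representation $\cF(\tau^\vee)^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin_thm}]
If $\pi$ is irreducible, then $\pi^\vee$ is irreducible and admissible. So $\Theta(\pi)=\cF(\pi^\vee)$ is finitely generated and admissible by Corollary \ref{preservation_cor}, and it has finite length by Theorem \ref{vigneras_thm} or Lemma \ref{howe_finiteness_lem}.
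\end{proof}

For $\pi_i \in \Irr(H_i)$, we set:
$$\mu(\pi_1,\pi_2)=\mu(\pi_2,\pi_1)=\dim \Hom_{H_1 \times H_2}(\omega,\pi_1 \otimes \pi_2).$$
This is both the multiplicity of $\pi_2$ in $\theta(\pi_1)$ and the multiplicity of $\pi_1$ in $\theta(\pi_2)$. In particular (Irr) in one direction implies (Uni) in the other. By Proposition \ref{mvw_prop} c), we can extend $\Theta$ to a covariant right exact functor on all smooth representations by setting $\Theta(\Pi)=\cF(\Pi^\delta)$.

\section{Type I dual pairs}

\subsection{Filtration on a Jacquet functor (Kudla)} \label{kudla_sec}

In this section $V_i'$ is the complement of the first hyperbolic plane in $V_i$. The following lemma is the corank one case of the computation in \cite{kudla_invent}.

\begin{lem} \label{kudla_lem}
Assume $V_1$ is isotropic. For $\Pi \in \Rep(H_2)$, there is an exact sequence of $(T_1 \times H_1')$-modules:
$$\cF_{V_1',V_2'}(\fr\Pi) \to \fr\,\cF_{V_1,V_2}(\Pi) \to \chi_1\nu^{s+1} \otimes \cF_{V_1',V_2}(\Pi) \to 0.$$
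The first term is zero if $V_2$ is anisotropic. Otherwise $a \in T_1$ acts on it by $\chi_1(a)\chi_2(b)\,\fr\Pi(b)$, where $b \in T_2$ lies above $\bar{a}$.
\end{lem}

\begin{proof}
Use \eqref{mixed_eq} with $k=1$. Taking $Z(X)$-coinvariants restricts functions to the cone of isotropic vectors in $V_2$. Evaluation at $0$ gives a quotient $\chi_1\nu^{n_2} \otimes \omega'$ on which $N(X)$ acts trivially. After normalising by $\nu^{-(n_1-1-\eta_1)}$, it yields the last term.

The rest of the cone is empty, or is the $H_2$-orbit of a vector $y$ spanning the first isotropic line $Y$ of $V_2$. On the fibre $\omega'$ at $y$, the group $N(X)$ acts through $\rho'(V_1' \otimes Y)$. By the mixed model of $\omega'$ for $Y$, the coinvariants of this fibre are the Weil representation $\omega''$ of $(V_1',V_2')$, on which $N(Y)$ acts trivially and $T_2$ acts by $\chi_2\nu^{n_1-2}$. The stabiliser of $y$ in $H_2$ is $H_2'N(Y)$. So by \eqref{frobenius_eq}, this orbit contributes $(\omega'' \otimes \Pi_{N(Y)})_{H_2'}$, which is the first term.

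It remains to find the action of $a$. The pair $(a,b)$ fixes $y$ and acts on $\omega''$ by $\chi_1(a)\chi_2(b)\nu(a)^{n_1+n_2-2}$. By \eqref{frobenius_eq}, the element $a$ acts on the coinvariants by this scalar times $\md_{P(Y)}(b)^{-1}\,\Pi_{N(Y)}(b)$. Once both Jacquet functors are normalised, the exponent of $\nu(a)$ is:
\[ (n_1+n_2-2)-(n_2-1-\eta_2)-(n_1-1-\eta_1)=0. \qedhere \]
\end{proof}

For $j \in \mathbb{Z}$, we define right exact functors:
$$D_j : \Rep(H_i) \to \Rep(H_i'), \qquad D_j\Pi=(\fr\Pi)_{T_i,\chi_i\nu^j}.$$
We write $D_j^a$ for the $a$-fold iterate, which is zero if $a>m_i$.

\begin{cor} \label{derivative_cor}
Assume $\nu^j \neq \nu^{s+1}$. For $\Pi \in \Rep(H_2)$ and $a \geq 0$, there is a surjection:
$$\Theta(D_j^a\Pi) \twoheadrightarrow D_j^a\,\Theta(\Pi).$$
The left-hand side is taken for the pair of dimensions $(n_1-2a,n_2-2a)$, and is zero if this pair does not exist.
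\end{cor}

\begin{proof}
Apply Lemma \ref{kudla_lem} to $\Pi^\delta$ and take $(T_1,\chi_1\nu^j)$-coinvariants. The last term disappears. In the first term, $\fr(\Pi^\delta)$ is replaced by its $(T_2,\chi_2^{-1}\nu^j)$-coinvariants, which are $(D_j\Pi)^\delta$ as $\chi_2 \circ \delta=\chi_2^{-1}$. This is the case $a=1$. The pair $(V_1',V_2')$ has the same $s$, so we can iterate.
\end{proof}

\subsection{The lift of the trivial representation}

Let $V^\square$ be a split $\epsilon_1$-hermitian space of dimension $2n$, with Witt basis $e_1,\dots,e_n,f_1,\dots,f_n$. Let $L$ be the Lagrangian spanned by the $e_i$. We denote by $H^\square$ the group attached to $V^\square$ in the pair $(V^\square,V_2)$, and by $\omega^\square$ the Weil representation, with $\chi_2=1$. We set:
$$Q=Q(n,V_2)=(\omega^\square)_{U(V_2)}=C_c^\infty(V_2^n)_{U(V_2)} \in \Rep(H^\square).$$
Evaluation at $0$ shows that $Q \neq 0$.

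\begin{theo} \label{irred_thm}
Assume that $n_2 \leq n$, that $n_2-n+\eta_1 \leq 0$, and that $q_E^j \neq 1$ in $R$ for all $1 \leq j \leq 2n$. Then $Q$ is irreducible.
\end{theo}

\begin{proof}
We use induction on $n_2$. If $n_2=0$, then $Q$ is a line, so we assume $n_2>0$. Set $d=2$ if $V_2$ is symplectic and $d=1$ otherwise. Let $X$ be the span of $e_1,\dots,e_d$ and $Z=Z(X)$. Then $Z \simeq F$, and its non-trivial characters are the $\psi_b$ with $b$ non-degenerate.

\smallskip
\noindent \textit{Step 1: the group $Z$ acts non-trivially on every non-zero subquotient of $Q$.} Suppose $Z$ acts trivially on such a subquotient $\tau$. Then so does the normal subgroup $H^+$ generated by $Z$. This subgroup contains $Z(L')$ for every Lagrangian $L'$. So it contains $N(Ee_1)$, which is generated by its intersections with $Z(L)$ and $Z(L')$ for $L'=\langle e_1,f_2,\dots,f_n \rangle$.

The group $Z$ and its opposite generate a copy of $\textup{SL}_2(F)$, or its non-split double cover if $H^\square$ is metaplectic. The latter case is impossible, since $\tau$ is genuine. In the linear case, $H^+$ contains the elements of $\GL(X)$ that are scalars in $F^\times$. When $d=2$, we multiply such an element by its conjugate under the reflection exchanging $e_2$ and $f_2$. In all cases, we find that $H^+$ contains the element $t \in T_1$ acting on $e_1$ by $\varpi_E\overline{\varpi_E}$, where $\varpi_E$ is a uniformiser of $E$.

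We have $\chi_1(t)=1$ and $\nu(t)=q_E^{-1}$. So $\fr\tau \neq 0$, and $t$ acts on it by $q_E^{2n-1-\eta_1}$. On the other hand, apply Lemma \ref{kudla_lem} to the pair $(V^\square,V_2)$ and $\Pi=1$. It shows that $\fr Q$ is an extension of two modules on which $t$ acts by:
$$q_E^{2n-1-\eta_1-n_2} \quad \text{and} \quad q_E^{n_2-1+\eta_1},$$
the second module being zero unless $n_2 \geq 2$. Hence $q_E^{n_2}=1$, or else $n_2 \geq 2$ and $q_E^{2n-n_2-2\eta_1}=1$. Our inequalities place the exponent between $n_2$ and $2n$ in either case, a contradiction.

\smallskip
\noindent \textit{Step 2: for $b \neq 0$, the module $Q_{Z,\psi_b}$ is zero or irreducible over $H'N(X)$.} Here $V^\square=X \oplus V' \oplus X^*$ and $H'$ is the group of $V'$. By Witt's theorem, $\Gr^{-1}(b) \subset V_2^d$ is empty or a single $U(V_2)$-orbit. In the first case the module is zero. In the second, let $x$ be a point of the orbit and let $V_x$ be its span. Write $V_2=V_x \oplus V_x^\perp$, so that the stabiliser of $x$ is $U(V_x^\perp)$. By \eqref{mixed_eq} and \eqref{frobenius_eq}:
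$$Q_{Z,\psi_b} \simeq (\omega')_{U(V_x^\perp)} \simeq C_c^\infty(V_x^{n-d}) \otimes Q(n-d,V_x^\perp).$$
The group $N(X)$ acts on the first factor, through all the Heisenberg operators of $V' \otimes V_x$. These act irreducibly with scalar commutant. So every $N(X)$-stable subspace has the form $C_c^\infty(V_x^{n-d}) \otimes \tau$. Up to scalars, an element of $H'$ acts by the tensor product of its Weil operators on the two factors. So if the subspace is $H'$-stable, then $\tau$ is a subrepresentation of $Q(n-d,V_x^\perp)$. The latter is irreducible by the induction hypothesis.

\smallskip
\noindent \textit{Step 3: conclusion.} Let $\mathcal{O}$ be the set of Gram matrices of those $n$-tuples which span $V_2$. It is a single $\GL(L)$-orbit. For $\beta \in \mathcal{O}$, the fibre $\Gr^{-1}(\beta)$ is a free $U(V_2)$-orbit, so $Q_{Z(L),\psi_\beta}$ has dimension $1$.

Let $\tau$ be a non-zero subquotient of $Q$. By Step 1, there is $b \neq 0$ with $\tau_{Z,\psi_b} \neq 0$. By Step 2, this subquotient is the whole of $Q_{Z,\psi_b}$. As $n_2 \leq n$, we can complete a point of $\Gr^{-1}(b)$ to an $n$-tuple spanning $V_2$. Its Gram matrix $\beta \in \mathcal{O}$ satisfies $\psi_\beta|_Z=\psi_b$, so $\tau_{Z(L),\psi_\beta}=Q_{Z(L),\psi_\beta} \neq 0$. By conjugation, $\tau_{Z(L),\psi_\beta} \neq 0$ for every $\beta \in \mathcal{O}$. This cannot hold both for a subrepresentation of $Q$ and for the quotient by it, so $Q$ is irreducible.
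\end{proof}

For $u \in \mathbb{Z}$, let $\fI(u)$ be the representation of $H^\square$ parabolically induced from the character $\chi_1\nu^u$ of $P(L)$.

\begin{cor} \label{surjection_cor}
Under the same assumptions, $Q$ is a quotient of $\fI(-u)$, where $u=n_2-n+\eta_1$.
\end{cor}

\begin{proof}
Evaluation at $0$ gives a non-zero map $Q \to \fI(u)$, which is injective by the theorem. Apply $\delta$ and take contragredients. By Proposition \ref{mvw_prop}, this turns $\fI(u)$ into $\fI(-u)$ and $Q$ into itself.
\end{proof}

\section{Modular theta correspondence}

We number the two spaces so that $n_2 \leq n_1$ and $s \leq 0$. To do so, take for $V_1$ the space of larger dimension, or the symplectic one if $E=F$ and $n_1=n_2$. We assume that $n_2>0$ and that:
\begin{equation} \label{banal_eq}
q_E^j \neq 1 \text{ in } R \quad \text{for all } 1 \leq j \leq 2n_1. \tag{B}
\end{equation}

\begin{defi}
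We say that $\pi \in \Irr(H_1)$ is on the boundary if $D_{s+1-2t}\,\pi \neq 0$ for some $1 \leq t \leq m_1$.
\end{defi}

This condition is slightly weaker than the one in \cite{gt,trias}, since it only involves the functor $\fr$.

\subsection{Representations outside the boundary}

\begin{theo} \label{outside_thm}
Let $\pi,\pi' \in \Irr(H_1)$, with $\pi$ outside the boundary. Then:
$$\sum_{\pi_2 \in \Irr(H_2)} \mu(\pi,\pi_2)\mu(\pi',\pi_2) \leq \dim \Hom_{H_1}(\pi,\pi').$$
\end{theo}

\begin{proof}
Take $V^\square=V_1 \oplus (-V_1)$, so that $n=n_1$, and let $\Delta \subset V^\square$ be the diagonal Lagrangian. The representations $\omega$ and $\overline{\omega}$ are paired by integration. The matrix coefficient map $f \otimes f' \mapsto (w \mapsto \int (\rho(w)f)f')$ is a partial Fourier transform, and it identifies $\omega \otimes \overline{\omega}$ with the model $C_c^\infty(W)$ of $\omega^\square$ attached to $\Delta$. The diagonal $H_2$ acts on it by translations, so $Q=(\omega \otimes \overline{\omega})_{H_2}$. The group $H_1 \times H_1$ acts on $\omega \otimes \overline{\omega}$ by scalar multiples of operators from $H^\square$. Using the same scalars, we let it act on $\fI(\pm s)$. The surjection $\fI(-s) \twoheadrightarrow Q$ of Corollary \ref{surjection_cor} is then equivariant.

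For $\Pi \in \Rep(H_1 \times H_1)$, set $C(\Pi)=(\Pi \otimes \pi^\vee \otimes \pi')_{H_1 \times H_1}$. By Proposition \ref{mvw_prop}:
$$C(\fI(-s)) \twoheadrightarrow C(Q) \simeq (\Theta(\pi) \otimes \Theta(\pi')^\delta)_{H_2} \twoheadrightarrow (\theta(\pi) \otimes \theta(\pi')^\vee)_{H_2}.$$
The dimension of the last space is the sum in the statement. So it is enough to bound the dimension of $C(\fI(-s))$.

The representation $\fI(s)$ is the space of sections of an equivariant line bundle on the set of Lagrangians of $V^\square$. Its fibre at $L$ is the line of $\rho(L \otimes V_2)$-coinvariants of $\omega \otimes \overline{\omega}$. To obtain $\fI(-s)$, we twist the action of the stabiliser of $L$ on this line by $\nu^{-2s}$, evaluated on $\GL(L)$.

The $(H_1 \times H_1)$-orbits of Lagrangians are indexed by $t=\dim(L \cap V_1)$, where $0 \leq t \leq m_1$ (see \cite{kr05}). Indeed, set $X=L \cap V_1$ and $X'=L \cap (-V_1)$. Then $L/(X \oplus X')$ is the graph of an isometry $X^\perp/X \simeq X'^\perp/X'$, and Witt's theorem applies. The stabiliser $S_t$ of $L$ consists of the elements of $P(X) \times P(X')$ that preserve this isometry. Let $\xi_t$ be the character of $S_t$ on the twisted fibre. Then $\fI(-s)$ has a filtration with subquotients $\textup{ind}_{S_t}^{H_1 \times H_1}(\xi_t)$, and by \eqref{frobenius_eq} their images under $C$ are:
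$$C_t=(\xi_t\,\md_{S_t}^{-1} \otimes \pi^\vee \otimes \pi')_{S_t}.$$

For $t=0$ we take $L=\Delta$. The group $S_0$ is unimodular and contains the diagonal $H_1$. The latter acts trivially on the fibre, because it preserves the pairing between $\omega$ and $\overline{\omega}$. So $\dim C_0 \leq \dim(\pi^\vee \otimes \pi')_{H_1}=\dim \Hom_{H_1}(\pi,\pi')$.

Let $t>0$. We choose $L$ so that $X$ contains the first isotropic line $X_1$ of $V_1$. The group $S_t$ contains $G_XN(X) \times 1$. As $X \subset L$, the untwisted fibre is a quotient of the $\rho(X \otimes V_2)$-coinvariants of $\omega$, tensored with $\overline{\omega}$. So by \eqref{mixed_eq}, the character $\xi_t\,\md_{S_t}^{-1}$ is trivial on $N(X)$, and on $G_X$ it equals:
$$\chi_1\nu^{n_2-2s-2(n_1-t-\eta_1)}.$$
Now $G_XN(X)$ contains $T_1N(X_1)$. If $C_t \neq 0$, then $\fr(\pi^\vee)$ has a non-zero quotient on which $T_1$ acts by $\chi_1^{-1}\nu^j$, where:
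$$j=2s-n_2+2(n_1-t-\eta_1)-(n_1-1-\eta_1)=s+1-2t.$$
As $\pi^\vee \simeq \pi^\delta$, this means that $D_j\pi \neq 0$, contrary to our assumption. Hence $C_t=0$ for all $t>0$, and $C(\fI(-s))$ is a quotient of $C_0$.
\end{proof}

\subsection{Representations on the boundary}

Fix $j \in \mathbb{Z}$ and write $D=D_j$. For $\pi$ an irreducible representation of either group, let $a(\pi)$ be the largest $a \geq 0$ such that $D^a\pi \neq 0$.

\begin{lem} \label{semisimple_lem}
If $q_E^j \neq 1$ in $R$, then $D^{a(\pi)}\pi$ is semisimple of finite length.
\end{lem}

\begin{proof}
Set $a=a(\pi)$ and $\xi=\chi_i\nu^j$. The representation $D^a\pi$ is finitely generated, so it has an irreducible quotient $\pi_0$, and $D\pi_0=0$ by maximality of $a$. Define $\Pi_0=\pi_0$ and $\Pi_k=\xi \rtimes \Pi_{k-1}$. By Frobenius reciprocity, $\pi$ embeds in $\Pi_a$.

For $\Pi$ admissible, let $\hat{D}\Pi$ be the generalised $\xi$-eigenspace of $T_i$ in $\fr\Pi$. This is an exact functor which preserves admissibility. It has $D$ as a quotient, and $\hat{D}\Pi=0$ whenever $D\Pi=0$. So $D^a\pi$ is a subquotient of $\hat{D}^a\Pi_a$, and it is enough to prove that $\hat{D}^a\Pi_a \simeq \pi_0^{\oplus a!}$.

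By the geometric lemma, $\fr(\xi \rtimes \Pi)$ is glued from $\xi \otimes \Pi$, $\chi_i\nu^{-j} \otimes \Pi$ and $\xi \rtimes \fr\Pi$, where $T_i$ acts on the last piece through $\fr\Pi$. Since $\nu^{-j} \neq \nu^j$, the representation $\hat{D}(\xi \rtimes \Pi)$ is glued from $\Pi$ and $\xi \rtimes \hat{D}\Pi$. By induction, $\hat{D}\Pi_k$ is glued from $k$ copies of $\Pi_{k-1}$. Hence $\hat{D}^a\Pi_a$ has length $a!$.

On the other hand, $\Pi_a$ is induced from $\tau \otimes \pi_0$, where $\tau=\xi \times \cdots \times \xi$ is a principal series of $G_X$ with $\dim X=a$. Evaluation at $1$ maps the Jacquet module of $\Pi_a$ along $N(X)$ onto $\tau \otimes \pi_0$. The Jacquet module of $\tau$ for a Borel subgroup has dimension $a!$, and all its constituents are $\xi \otimes \cdots \otimes \xi$. So $\hat{D}^a\Pi_a$ surjects onto $\pi_0^{\oplus a!}$. Comparing lengths, this surjection is an isomorphism.
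\end{proof}

We denote by $\lambda(\pi) \geq 1$ the length of $D^{a(\pi)}\pi$.

\begin{prop} \label{inequality_prop}
Assume that $j=s+1-2t$ with $1 \leq t \leq m_1$. Let $\pi$ be an irreducible representation of $H_1$ or $H_2$ and set $a=a(\pi)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\mu(\pi,\pi') \neq 0$, then $a(\pi')=a$.
\item If moreover \textup{(Irr)} holds in both directions for the pair of dimensions $(n_1-2a,n_2-2a)$, then:
$$\sum_{\pi'} \mu(\pi,\pi')\lambda(\pi') \leq \lambda(\pi).$$
\end{enumerate}
\end{prop}

\begin{proof}
We have $0 \leq -s \leq n_1$, so the integers $2t-1-s$, $t$ and $t-s$ lie between $1$ and $2n_1$. By \eqref{banal_eq}, they give respectively $q_E^j \neq 1$, $\nu^j \neq \nu^{1+s}$ and $\nu^j \neq \nu^{1-s}$. So Lemma \ref{semisimple_lem} applies, and Corollary \ref{derivative_cor} applies in both directions. For all $k \geq 0$ we get:
$$\Theta(D^k\pi) \twoheadrightarrow D^k\Theta(\pi) \twoheadrightarrow D^k\theta(\pi)=\bigoplus_{\pi'} (D^k\pi')^{\oplus \mu(\pi,\pi')}.$$

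\noindent a) Taking $k=a+1$ shows that $a(\pi') \leq a(\pi)$. Equality follows by symmetry.

\noindent b) Take $k=a$. By a) and Lemma \ref{semisimple_lem}, the right-hand side is semisimple, and its length is the sum in the statement. The left-hand side is a direct sum of $\lambda(\pi)$ big theta lifts of irreducible representations for the smaller pair. By (Irr), its cosocle has length at most $\lambda(\pi)$.
\end{proof}

\subsection{Proof of the correspondence in the banal setting}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We know (Fin) by Theorem \ref{fin_thm}. To obtain (Irr) and (Uni) in both directions, we have to show that:
$$\mu(\pi_1,\pi_2) \neq 0 \quad \Rightarrow \quad \theta(\pi_1) \simeq \pi_2 \ \text{ and } \ \theta(\pi_2) \simeq \pi_1.$$
We argue by induction on $n_2$. If $n_2=0$, then $\omega$ is a character and there is nothing to prove. So let $n_2>0$ and $\mu(\pi_1,\pi_2) \neq 0$.

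Suppose $\pi_1$ is outside the boundary. Theorem \ref{outside_thm} with $\pi=\pi'=\pi_1$ shows that $\theta(\pi_1) \simeq \pi_2$ and $\mu(\pi_1,\pi_2)=1$. With $\pi=\pi_1$ and $\pi' \not\simeq \pi_1$, it shows that $\mu(\pi',\pi_2)=0$. Hence $\theta(\pi_2) \simeq \pi_1$.

Suppose $\pi_1$ is on the boundary, and choose $j=s+1-2t$ with $D_j\pi_1 \neq 0$. By Proposition \ref{inequality_prop} a), the integer $a=a(\pi_1)=a(\pi_2)$ is positive. So the pair of dimensions $(n_1-2a,n_2-2a)$ exists. It has the same $s$ and still satisfies \eqref{banal_eq}, so the induction hypothesis applies to it. Proposition \ref{inequality_prop} b), for $\pi_1$ and then for $\pi_2$, gives:
$$\lambda(\pi_2) \leq \sum_{\pi_2'} \mu(\pi_1,\pi_2')\lambda(\pi_2') \leq \lambda(\pi_1) \leq \sum_{\pi_1'} \mu(\pi_2,\pi_1')\lambda(\pi_1') \leq \lambda(\pi_2).$$
All these inequalities are therefore equalities. As $\lambda$ is positive, each sum has a single non-zero term and $\mu(\pi_1,\pi_2)=1$. That is, $\theta(\pi_1) \simeq \pi_2$ and $\theta(\pi_2) \simeq \pi_1$.

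Finally, the hypothesis of the theorem holds if $\ell=0$, and it fails only for the finitely many primes $\ell$ dividing $\prod_{1 \leq j \leq 2n_1}(q_E^j-1)$.
\end{proof}

\begin{thebibliography}{MVW87}

\bibitem[Ber84]{bernstein} J. Bernstein, $P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case), in \textit{Lie group representations II}, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

\bibitem[BZ77]{bz77} I. N. Bernstein and A. V. Zelevinsky, Induced representations of reductive $p$-adic groups I, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 10 (1977), 441--472.

\bibitem[Dro25]{droschl_note} J. Droschl, A note on the Howe duality conjecture for symplectic-orthogonal and unitary pairs, arXiv:2502.11551.

\bibitem[Dro26]{droschl_lift} J. Droschl, Lifting banal representations of classical groups, arXiv:2604.07516.

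\bibitem[GI16]{gi} W. T. Gan and A. Ichino, The Gross--Prasad conjecture and local theta correspondence, \textit{Invent. Math.} 206 (2016), 705--799.

\bibitem[GT16]{gt} W. T. Gan and S. Takeda, A proof of the Howe duality conjecture, \textit{J. Amer. Math. Soc.} 29 (2016), 473--493.

\bibitem[GX26]{geng_xue} Z. Geng and H. Xue, Casselman--Wallach property for homological theta lifting, arXiv:2601.14832.

\bibitem[How79]{howe} R. Howe, $\theta$-series and invariant theory, in \textit{Automorphic forms, representations and $L$-functions}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 275--285.

\bibitem[Kud86]{kudla_invent} S. Kudla, On the local theta-correspondence, \textit{Invent. Math.} 83 (1986), 229--255.

\bibitem[Kud94]{kudla_split} S. Kudla, Splitting metaplectic covers of dual reductive pairs, \textit{Israel J. Math.} 87 (1994), 361--401.

\bibitem[Kud96]{kudla_notes} S. Kudla, \textit{Notes on the local theta correspondence}, lecture notes, 1996.

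\bibitem[KR92]{kr92} S. Kudla and S. Rallis, Ramified degenerate principal series representations for $\Sp(n)$, \textit{Israel J. Math.} 78 (1992), 209--256.

\bibitem[KR05]{kr05} S. Kudla and S. Rallis, On first occurrence in the local theta correspondence, in \textit{Automorphic representations, $L$-functions and applications: progress and prospects}, de Gruyter, 2005, 273--308.

\bibitem[KS97]{ks} S. Kudla and W. J. Sweet, Degenerate principal series representations for $U(n,n)$, \textit{Israel J. Math.} 98 (1997), 253--306.

\bibitem[Li89]{li} J.-S. Li, Singular unitary representations of classical groups, \textit{Invent. Math.} 97 (1989), 237--255.

\bibitem[M\'in08]{minguez} A. M\'inguez, Correspondance de Howe explicite : paires duales de type II, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 717--741.

\bibitem[MVW87]{mvw} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \textit{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

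\bibitem[Rao72]{rao} R. Ranga Rao, Orbital integrals in reductive groups, \textit{Ann. of Math.} 96 (1972), 505--510.

\bibitem[Sun11]{sun} B. Sun, Dual pairs and contragredients of irreducible representations, \textit{Pacific J. Math.} 249 (2011), 485--494.

\bibitem[Tho13]{thomas} T. Thomas, Weil representation and transfer factor, \textit{Algebra Number Theory} 7 (2013), 1535--1570.

\bibitem[Tri25]{trias} J. Trias, The $\ell$-modular local theta correspondence, arXiv:2507.11421.

\bibitem[Vig96]{vig} M.-F. Vign\'eras, \textit{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell \neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

\bibitem[Wal90]{wald} J.-L. Waldspurger, D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p \neq 2$, in \textit{Festschrift in honor of I. I. Piatetski-Shapiro, Part I}, Israel Math. Conf. Proc. 2, 1990, 267--324.

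\bibitem[Wei03]{weissman} M. Weissman, The Fourier--Jacobi map and small representations, \textit{Represent. Theory} 7 (2003), 275--299.

\bibitem[Yam11]{yamana} S. Yamana, Degenerate principal series representations for quaternionic unitary groups, \textit{Israel J. Math.} 185 (2011), 77--124.

\end{thebibliography}

\end{document}
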